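\documentclass[aps,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Mg}{M_{\rm GUT}}

\begin{document}

\title{\Large\bf On an exact progenitor form of the quark mass matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that, for any nonzero quark masses and any CKM matrix, there is a weak basis where both mass matrices have the Froggatt--Nielsen form with every O(1) coefficient of modulus one, those of the up-type matrix being fixed cube roots of unity. The form is exact and holds at every scale. For the observed quarks we obtain the up-type matrix in closed form, and evaluate it at the electroweak (EW) and GUT scales. Finally, an $A_4$ symmetry with two scalar triplets is shown to reproduce arbitrary quark data, and the model with one triplet is shown not to.
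\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\noindent
The quark masses spread over five orders of magnitude, and the Standard Model (SM) takes them as inputs together with the Cabibbo--Kobayashi--Maskawa (CKM) matrix $V$. An explanation has to start from the mass terms $\bar u_RM_uu_L+\bar d_RM_dd_L$ in a weak basis. The data fix these matrices only up to
\begin{equation}
M_u\to W_uM_uU_L,\qquad M_d\to W_dM_dU_L, \label{eq:WB}
\end{equation}
where $W_{u,d}$ are right-hand (R-hand) unitary matrices and $U_L$ is a left-hand (L-hand) one. So it matters which simple forms can be reached by Eq.~(\ref{eq:WB}).

\bigskip\noindent
The early proposals placed zeros in the matrices \cite{Weinberg77,Fritzsch79}, and many patterns of zeros were later found to be choices of basis \cite{BLM89,Kuo99,EG16}. In the Froggatt--Nielsen (FN) approach \cite{FN79}, one attaches instead a suppression factor to each field,
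\begin{equation}
(M_u)_{ij}=r_i\,k_{ij}\,c_j,\qquad (M_d)_{ij}=r_i'\,k'_{ij}\,c_j, \label{eq:FN}
\end{equation}
with 18 unknown complex O(1) coefficients $k_{ij},k'_{ij}$. The $c_j$ belong to the doublets and are common to both sectors. Kim and Kim \cite{KK20} took $M_d$ diagonal and aimed at $r\sim c\sim(\varepsilon,\sqrt\varepsilon,1)$ with $\varepsilon=m_c/m_t$. Expanding $W_u$ in $\sqrt\varepsilon$, they found a matrix which is diagonalized up to residuals of ${\rm O}(10^{-5})\,m_t$. They ran it to the GUT scale, named the result the progenitor, and suggested the texture $M_{11}=M_{12}=0$. Their coefficients are fitted numbers. They are fitted or random numbers also in the later surveys of FN models \cite{FMV21,CCNT23}.

\bigskip\noindent
Two known schemes have no free moduli among the coefficients. In the universal strength hypothesis \cite{BSR90}, recently mapped numerically \cite{FH26}, all entries of a mass matrix have one modulus, so there are no FN factors. The tetrahedral group $A_4$ \cite{MR01} leads to the coefficient matrix
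\begin{equation}
F=(\omega^{ij})=\begin{pmatrix}\omega&\omega^2&1\\ \omega^2&\omega&1\\ 1&1&1\end{pmatrix},\qquad \omega=e^{2\pi i/3},
\end{equation}
and to a ten-parameter quark model \cite{LK08}. Br\'ee {\it et al.} \cite{BCRS23} fitted this model to the data. A failed fit to fictitious data indicated that the model is constrained, but they found no analytic relation for the constraint.

\bigskip\noindent
In this paper we show that the moduli of the coefficients can always be set to one, and that the up-type coefficients can be fixed independently of the data. Let $R,R',C$ denote positive diagonal matrices, $C'$ a complex diagonal matrix, and $Z$ a pure phase matrix, $|Z_{ij}|=1$. {\it Every pair of nonsingular $3\times3$ mass matrices can be brought by Eq.~(\ref{eq:WB}) to each of the following forms,}
\begin{align}
M_u&=R\,F\,C, & M_d&=R'\,Z\,C, \label{eq:I}\\
M_u&=R\,F\,C, & M_d&=R'\,F\,C', \label{eq:II}\\
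M_u&=R\,Z\,C, & M_d&=R'\,Z\,C. \label{eq:III}
\end{align}
The factors differ from one form to another. Our main result is Eq.~(\ref{eq:I}), which is Eq.~(\ref{eq:FN}) with $k_{ij}=\omega^{ij}$ and $|k'_{ij}|=1$. In it, one row and one column of $Z$ can be set to 1, so that four phases are all that remains of the 18 coefficients. The result is sharp in two respects. Up to permutations and rephasings, no fixed pure phase matrix other than $F$ works. Also, $Z$ in Eq.~(\ref{eq:I}) cannot always be taken as a rephased $F$, even for the observed masses.

\bigskip\noindent
Section~\ref{sec:R} determines the R-hand matrices, and Sec.~\ref{sec:L} the L-hand matrix, which completes the proof of Eqs.~(\ref{eq:I})--(\ref{eq:III}). In Sec.~\ref{sec:GUT} we construct a hierarchical solution for the observed quarks and follow it to the GUT scale. Section~\ref{sec:Sym} treats the symmetry and the ten-parameter model, and Sec.~\ref{sec:Con} concludes.

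\section{Determination of the R-hand Rotations}\label{sec:R}

\noindent
Fix the L-hand basis and consider one nonsingular matrix $M$. Define
\begin{equation}
H=M^\dagger M,\quad h=\frac{H}{\tr H},\quad c_j=\sqrt{h_{jj}},\quad C=\diag(c_j),\quad G=C^{-1}hC^{-1}.
\end{equation}
Then $\sum_jc_j^2=1$, and $G$ is positive definite with unit diagonal. Suppose that we find pure phase row vectors $z_i$ and weights $p_i>0$ such that
\begin{equation}
G=\sum_{i=1}^3p_i\,z_i^\dagger z_i=Z^\dagger PZ,\qquad P=\diag(p_i). \label{eq:dec}
\end{equation}
With $R=(P\,\tr H)^{1/2}$ we have $(RZC)^\dagger(RZC)=H$. Hence
\begin{equation}
W=RZC\,M^{-1}
\end{equation}
is unitary, and $WM=RZC$ exactly.

\bigskip\noindent
The existence of Eq.~(\ref{eq:dec}) for $3\times3$ matrices is known in quantum information theory, as is its failure for larger matrices \cite{BCD05,Girard20}. We need a version where one row is prescribed. Take any pure phase row $z_1$ and put $p_1=1/(z_1G^{-1}z_1^\dagger)$. Then $1-p_1G^{-1/2}z_1^\dagger z_1G^{-1/2}$ is a projector of rank two. So $G-p_1z_1^\dagger z_1$ is positive semidefinite of rank two, with constant diagonal $1-p_1$. We write it as $(1-p_1)Y^\dagger Y$, where the three columns of $Y$ are unit vectors of $\mathbb C^2$.

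\bigskip\noindent
These columns define three points on the Bloch sphere, which lie in a plane. Choose the basis of $\mathbb C^2$ whose Bloch axis is normal to that plane. All three upper components then have the same modulus $\sqrt q$, where $0<q<1$ because the rank is two. Thus the rows of $Y$ are $\sqrt q\,z_2$ and $\sqrt{1-q}\,z_3$ with $z_2,z_3$ pure phase, which gives Eq.~(\ref{eq:dec}). In particular, in the down-diagonal basis of Ref.~\cite{KK20}, the up-type matrix can be written exactly with coefficients of modulus one and with $c_j^2\propto\sum_\alpha m_\alpha^2|V_{\alpha j}|^2$.

\bigskip\noindent
Next we ask when $Z$ can be taken as $F$, up to phases of the columns. The necessary and sufficient condition is
\begin{equation}
H_{11}(H^{-1})_{11}=H_{22}(H^{-1})_{22}=H_{33}(H^{-1})_{33}. \label{eq:crit}
\end{equation}
Indeed, for $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}
H_{jj}(H^{-1})_{jj}=(G^{-1})_{jj}=\frac{1-|G_{kl}|^2}{\det G},
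\end{equation}
so Eq.~(\ref{eq:crit}) says $|G_{12}|=|G_{23}|=|G_{31}|$. In that case a rephasing makes the three elements equal to a cube root of their product. Then $G$ is circulant and is diagonalized by $F$, so $G=F^\dagger PF$ with $P>0$. Conversely, $(F^\dagger PF)_{jk}=\sum_ip_i\,\omega^{i(k-j)}$ is always circulant.

\bigskip\noindent
In the down-diagonal basis, $H_{jj}(H^{-1})_{jj}\simeq(m_t/m_u)^2|V_{tj}V_{uj}|^2$. There Eq.~(\ref{eq:crit}) would require a nearly equilateral unitarity triangle, which is not observed. So we have to use the L-hand rotation as well.

\section{Determination of the L-hand Rotation}\label{sec:L}

\noindent
The columns of $U_L$ form an orthonormal basis $e_1,e_2,e_3$ of $\mathbb C^3$. For a unit vector $e$, consider three real functions which do not depend on its phase,
\begin{equation}
f_u=(e^\dagger H_ue)(e^\dagger H_u^{-1}e),\quad
f_d=(e^\dagger H_de)(e^\dagger H_d^{-1}e),\quad
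f_0=e^\dagger(h_u-h_d)e. \label{eq:fs}
\end{equation}
We say that a basis {\it balances} $f$ if $f(e_1)=f(e_2)=f(e_3)$. By Eq.~(\ref{eq:crit}), balancing $f_u$ or $f_d$ gives the coefficient matrix $F$ in that sector. Since $h_u-h_d$ is traceless, balancing $f_0$ gives the same $c_j$ in both sectors.

\bigskip\noindent
{\it Any two continuous, real, phase independent functions $f_1,f_2$ are balanced by some orthonormal basis.} This is a complex analogue of Kakutani's theorem \cite{Kakutani42}. Statements of this type follow from the index computation of Basu and Kundu \cite{BK22}, but our case has a short direct proof.

\bigskip\noindent
Let ${\cal F}={\rm U(3)/U(1)^3}$ be the flag manifold, the space of ordered orthonormal bases modulo phases. Define $\Phi:{\cal F}\to\mathbb C^2$ by
\begin{equation}
\Phi_n=\sum_{j=1}^3\omega^jf_n(e_j),\qquad n=1,2.
\end{equation}
Because $f_n$ is real, $\Phi_n=0$ exactly when $f_n$ is balanced. The cyclic shift $e_j\to e_{j-1}$ multiplies $\Phi$ by $\omega$. For $(\alpha,\beta)$ on the unit sphere $S^3\subset\mathbb C^2$, consider the vectors
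\begin{equation}
e_j(\alpha,\beta)=\frac1{\sqrt3}\left(1,\ \alpha\omega^{-j}-\beta^*\omega^{j},\ \beta\omega^{-j}+\alpha^*\omega^{j}\right)^T .
\end{equation}
They are orthonormal, being an SU(2) rotation of $(1,\omega^{-j},\omega^j)^T/\sqrt3$, and they obey $e_j(\omega\alpha,\omega\beta)=e_{j-1}(\alpha,\beta)$. If $\Phi$ had no zero on ${\cal F}$, the composite map
\begin{equation}
\psi:\ S^3\longrightarrow{\cal F}\xrightarrow{\ \Phi/|\Phi|\ }S^3
\end{equation}
would be continuous and would commute with multiplication by $\omega$. A map commuting with a free $Z_3$ action on $S^3$ has a Lefschetz number $1-\deg\psi$ divisible by 3. This is the standard $Z_3$ Borsuk--Ulam theorem \cite{Dold83}. But ${\cal F}$ is built of even dimensional Schubert cells, so its third homology group vanishes and $\deg\psi=0$. This contradiction shows that $\Phi$ has a zero.

\bigskip\noindent
Now balance $f_u$ and $f_0$. The first condition gives $M_u=RFC$ after the column phases are absorbed into the doublets. The second says that $M_d$ has the same $C$, and Sec.~\ref{sec:R} gives $M_d=R'ZC$ with one row of $Z$ equal to $(1,1,1)$. Rephasing $d_R$ sets one column to 1. This proves Eq.~(\ref{eq:I}). Balancing $f_u$ and $f_d$ instead proves Eq.~(\ref{eq:II}).

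\bigskip\noindent
For Eq.~(\ref{eq:III}), the singular value decomposition of $M_uM_d^{-1}$ gives $W_uM_u=\Lambda W_dM_d$ with $\Lambda$ positive and diagonal. Applying Sec.~\ref{sec:R} to the transpose of $W_dM_d$, we get a unitary $U_L$ with $W_dM_dU_L=R'ZC$. Then $W_uM_uU_L=RZC$ with $R=\Lambda R'$.

\bigskip\noindent
Finally, suppose that a fixed pure phase matrix $K$ could replace $F$ in $M_u$ for all data. For $m_u=m_c=m_t$, the matrix $RKC$ is proportional to a unitary one. Its rows have equal norms, and so do its columns, whence $R\propto1$ and $C\propto1$. So the rows of $K$ are orthogonal. Three unit numbers with zero sum are proportional to $1,\omega,\omega^2$ in some order. Therefore $K$ is $F$ up to permutations and rephasings.

\section{The Progenitor at the EW and GUT Scales}\label{sec:GUT}

\noindent
Since Eq.~(\ref{eq:I}) holds for arbitrary matrices, it holds at every scale $\mu$ in a $\mu$ dependent basis, for any loop order and any thresholds. The argument of Sec.~\ref{sec:L}, however, does not tell whether $R$ and $C$ are hierarchical. We now construct a solution where they are.

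\bigskip\noindent
Let $a=|V_{cb}|$, and assume
\begin{equation}
\begin{gathered}
0.22\le|V_{us}|\le0.23,\qquad a\le0.05,\qquad 0.08\le\frac{|V_{ub}|}{a}\le0.10,\\
0.42\le\frac{m_s}{a\,m_b}\le0.48,\qquad \frac{m_d}{m_s}\le0.06,\qquad \frac{m_c}{a\,m_t}\le0.1,\qquad \frac{m_u}{m_c}\le0.003 .
\end{gathered}\label{eq:box}
\end{equation}
The CKM phase is arbitrary. At $M_Z$ these seven quantities are $0.2251$, $0.04193$, $0.088$, $0.448$, $0.050$, $0.0878$ and $0.00198$ \cite{AHS25}. We show that {\it throughout the region (\ref{eq:box}), Eq.~(\ref{eq:I}) holds exactly with}
\begin{equation}
C=c_3\,\diag(\rho a,\ a,\ 1),\qquad \rho=0.15, \label{eq:C}
\end{equation}
where the normalization gives $0.9974<c_3^2<1$.

\bigskip\noindent
First we fix $R$. Let $x=(x_u,x_c,x_t)$ be the squared masses divided by their sum, and let $E_2,E_3$ be the elementary symmetric polynomials. All $2\times2$ minors of $F$ have squared modulus 3, and $|\det F|^2=27$. By the Cauchy--Binet formula, $h_u=CF^\dagger PFC$ has the eigenvalues $x$ precisely when the $p_i$ are the roots of
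\begin{equation}
p^3-p^2+\sigma_2\,p-\sigma_3=0,\qquad
\sigma_2=\frac{E_2(x)}{3E_2(c^2)},\quad \sigma_3=\frac{E_3(x)}{27E_3(c^2)}. \label{eq:cubic}
\end{equation}
Then $r_i^2=p_i(m_u^2+m_c^2+m_t^2)$. In the region (\ref{eq:box}),
\begin{equation}
\sigma_2<0.0033,\qquad
\frac{\sigma_3}{\sigma_2^2}\le\frac{m_u^2}{m_c^2}\,\frac{(1+\rho^2+\rho^2a^2)^2}{3\rho^2x_t}<1.4\times10^{-4}.
\end{equation}
At $p=0,\ 1.5\times10^{-4}\sigma_2,\ 0.99\sigma_2,\ 1.01\sigma_2$ and $1$, the cubic therefore has the signs $-,+,+,-,+$. It has three positive roots $p_1<p_2<p_3$, with
\begin{equation}
p_1+p_2<0.0034,\qquad \frac{p_1}{p_2}+\frac{p_1}{p_3}<1.6\times10^{-4}. \label{eq:pb}
\end{equation}

\bigskip\noindent
Second, we bound the matrix $U$ in $h_u=U^\dagger\diag(x)\,U$. Let $\tau$ be the unit eigenvector for $x_t$, with its phase chosen so that $S=\sum_kc_k\tau_k\ge0$. Every element of $F^\dagger PF$ differs from $p_3$ by at most $\eta=p_1+p_2$. Hence
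\begin{equation}
x_t\tau_j=c_j(p_3S+\delta_j),\qquad |\delta_j|\le\eta .
\end{equation}
Taking the norm gives $|x_t-p_3S|\le\eta$, and so $|\tau_j/c_j-1|\le2\eta/x_t$. The matrix $h_u^{-1}/\tr h_u^{-1}$ has the same form as $h_u$, with weights proportional to $1/p_i$ and with $c_j$ replaced by
\begin{equation}
(\nu_1,\nu_2,\nu_3)=\frac{(1,\ \rho,\ \rho a)}{\sqrt{1+\rho^2+\rho^2a^2}} .
\end{equation}
There the first row of $F$ dominates, and the same argument applies. Equation (\ref{eq:pb}) then gives
\begin{equation}
\left|\frac{U_{tj}}{c_j}-1\right|<0.007,\qquad \left|\frac{U_{uj}}{\nu_j\omega^j}-1\right|<0.0004 .
\end{equation}
The charm row is, up to a phase, the complex conjugate of the vector product of these two rows. This yields $U_{c1}=c_3\nu_2e^{i\pi/3}$ and $U_{c2}=c_3\nu_1$, with relative errors below $0.0075+1.01a^2$. Using $0.9876<c_3\nu_1<0.989$, we arrive at
\begin{equation}
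\begin{gathered}
0.988<|U_{u1}|<0.990,\qquad |U_{u2}|<0.149,\\
\left|\frac{U_{c1}}{\rho e^{i\pi/3}}-1\right|,\ |U_{c2}-1|<0.023,\qquad
\left|\frac{U_{t1}}{\rho a}-1\right|,\ \left|\frac{U_{t2}}{a}-1\right|<0.009 .
\end{gathered}\label{eq:Ub}
\end{equation}

\bigskip\noindent
Third, we adjust the down sector. Take $V_{cb}$ and $V_{tb}$ positive. For any two phases $\varphi$ and $\theta$, the matrices
\begin{equation}
U'=V^\dagger\,\diag(e^{i\varphi},1,e^{i\theta})\,U,\qquad H_d=U'^\dagger\,\diag(m_d^2,m_s^2,m_b^2)\,U'
\end{equation}
give the correct down-type masses and CKM matrix. By Sec.~\ref{sec:R}, it suffices to choose the phases such that $(h_d)_{jj}=c_j^2$ for $j=1,2$; the case $j=3$ follows from the trace. With $X_j=(H_d)_{jj}/(am_b)^2$, the two equations are
\begin{equation}
X_2=T,\qquad X_1=0.0225\,T,\qquad T\equiv\frac{c_3^2\,\tr H_d}{m_b^2}\in(0.997,\,1.001). \label{eq:target}
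\end{equation}

\bigskip\noindent
Let $\varphi_0$ be the phase which aligns $V_{us}^*e^{i\varphi}U_{u1}$ with $V_{cs}^*U_{c1}$. It does not depend on $\theta$. Consider the rectangle
\begin{equation}
-132^\circ\le\theta\le-120^\circ,\qquad \varphi_0\le\varphi\le\varphi_0+\pi,
\end{equation}
on which $|e^{i\pi/3}+e^{i\theta}|\le2\sin6^\circ<0.21$. Unitarity and Eq.~(\ref{eq:box}) give $V_{tb}>0.9987$, $|V_{ts}|<0.051$ and $|V_{cs}|>0.971$. Each element of $U'$ is a sum of three terms, which we bound by Eq.~(\ref{eq:Ub}). On the whole rectangle,
\begin{equation}
\begin{aligned}
\left|U'_{b2}/a-1-e^{i\theta}\right|&<0.015+0.023+0.011<0.05,\\
\big||U'_{b1}|-|V_{ub}U_{u1}|\big|/a&<\rho\,(0.21+0.023+0.011)<0.037,\\
|U'_{s2}|&>0.948-0.035-0.003=0.91 .
\end{aligned}
\end{equation}
The second line implies $0.042<|U'_{b1}|/a<0.136$. On the two edges of fixed $\varphi$,
\begin{equation}
\begin{aligned}
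\varphi=\varphi_0:&\quad |U'_{s1}|>0.2173+0.1423-0.0004>0.359,\\
\varphi=\varphi_0+\pi:&\quad |U'_{s1}|<0.2277-0.1423+0.0004<0.086 .
\end{aligned}
\end{equation}
The $d$ quark contributes less than $0.0009$ to each $X_j$. With $2\cos66^\circ<0.814$, the four edges obey
\begin{equation}
\begin{aligned}
\theta=-120^\circ:&\quad X_2>0.95^2+(0.42\times0.91)^2>1.04,\\
\theta=-132^\circ:&\quad X_2<0.864^2+0.48^2+0.0009<0.98,\\
\varphi=\varphi_0:&\quad X_1>0.042^2+(0.42\times0.359)^2>0.0244,\\
\varphi=\varphi_0+\pi:&\quad X_1<0.136^2+(0.48\times0.086)^2+0.0009<0.0212 .
\end{aligned}
\end{equation}
So $X_2-T$ has opposite signs on one pair of opposite edges, and $X_1-0.0225\,T$ on the other pair. By the Poincar\'e--Miranda theorem \cite{Miranda40}, two such continuous functions have a common zero in the rectangle. This solves Eq.~(\ref{eq:target}) and proves the claim.

\bigskip\noindent
Thus $M_u$ is given in closed form by Eqs.~(\ref{eq:C}) and (\ref{eq:cubic}). No cancellation is involved in its eigenvalues, since $m_t\simeq r_3c_3$, $m_c\simeq\sqrt3\,r_2c_2$ and $m_u\simeq3r_1c_1$. For the central values at $M_Z$ we have $r_1:r_2:r_3=3.9\times10^{-4}:0.050:1$. Rounded to two digits,
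\begin{equation}
M_u(M_Z)\simeq m_t\begin{pmatrix}
2.5\times10^{-6}\,\omega&1.6\times10^{-5}\,\omega^2&3.9\times10^{-4}\\
3.2\times10^{-4}\,\omega^2&2.1\times10^{-3}\,\omega&0.050\\
6.3\times10^{-3}&0.042&1\end{pmatrix}. \label{eq:MZ}
\end{equation}

\bigskip\noindent
To go to higher scales, we use the known running when the top Yukawa coupling dominates \cite{OP91,BBO93}. In the SM at one loop,
\begin{equation}
a,\ |V_{ub}|,\ \frac{m_s}{m_b}\propto\chi,\qquad \frac{m_c}{m_t}\propto\frac1\chi,\qquad
\chi=\exp\left[\frac{3}{32\pi^2}\int_{M_Z}^{\mu}y_t^2\,d\ln\mu'\right],
\end{equation}
while $|V_{us}|$, $m_d/m_s$ and $m_u/m_c$ stay fixed. The data remain in the region (\ref{eq:box}) for $1\le\chi\le1.19$. This covers the whole range up to $\Mg=2\times10^{16}$ GeV, where $\chi\simeq1.13$ \cite{XZZ08}. To leading order $c_{1,2}\propto\chi$ and $r_{1,2}/r_3\propto\chi^{-2}$, and the progenitor is
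\begin{equation}
M_u(\Mg)\simeq m_t(\Mg)
\begin{pmatrix}3.1\times10^{-4}&&\\&0.039&\\&&1\end{pmatrix}
\begin{pmatrix}\omega&\omega^2&1\\ \omega^2&\omega&1\\ 1&1&1\end{pmatrix}
\begin{pmatrix}7.1\times10^{-3}&&\\&0.047&\\&&1\end{pmatrix}. \label{eq:MGUT}
\end{equation}
The approximate running affects only the diagonal factors. More accurate inputs can be inserted directly into Eqs.~(\ref{eq:C}) and (\ref{eq:cubic}), and the middle matrix stays the same.

\section{Texture and Symmetry}\label{sec:Sym}

\noindent
The elements $M_{11}$ and $M_{12}$ are the smallest ones in Eq.~(\ref{eq:MZ}), in line with the suggestion of Ref.~\cite{KK20}. Exact zeros at these places can always be obtained by taking the first row of $W_u$ to annihilate the first two columns of $M_u$ \cite{Kuo99}. So they do not single out a symmetry. The matrix $F$ has a natural origin in $A_4$ \cite{MR01}.

\bigskip\noindent
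Let the doublets $q_L^{(j)}$ and two complex SM singlet scalars $\phi^u_j,\phi^d_j$ be $A_4$ triplets. The generator of order two acts on a triplet as $\diag(1,-1,-1)$. The generator of order three shifts $j\to j+1$ and multiplies $\bar u_R^{(i)}$ and $\bar d_R^{(i)}$ by $\omega^i$. The other quantum numbers are listed in Table~\ref{tab:Q}.
\begin{table}[!h]
\caption{Quantum numbers leading to Eq.~(\ref{eq:II}).}\label{tab:Q}
\begin{tabular}{c|ccc|ccc}
\hline
Fields~&~$q_L$~&~$\bar u_R^{(1,2,3)}$~&~$\bar d_R^{(1,2,3)}$~&~$\phi^u$~&~$\phi^d$~&~Higgs\\ \hline
$A_4$&${\bf 3}$&${\bf 1'},{\bf 1''},{\bf 1}$&${\bf 1'},{\bf 1''},{\bf 1}$&${\bf 3}$&${\bf 3}$&${\bf 1}$\\
U(1)&$0$&$-1$&$-1$&$+1$&$+1$&$0$\\
$Z_2$&$+$&$+$&$-$&$+$&$-$&$+$\\ \hline
\end{tabular}
\end{table}

\noindent
At first order in the triplets, the most general mass terms are
\begin{equation}
\sum_{i,j}\omega^{ij}\left(r_i\,\bar u_R^{(i)}\langle\phi^u_j\rangle\,u_L^{(j)}+r_i'\,\bar d_R^{(i)}\langle\phi^d_j\rangle\,d_L^{(j)}\right)+{\rm h.c.},
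\end{equation}
where the triplets are measured in units of the cutoff. This is Eq.~(\ref{eq:II}). Hence this model reproduces every possible set of nonzero quark masses and mixings. Any prediction must come from the vacuum alignment or from restrictions on the couplings.

\bigskip\noindent
With a single triplet, coupled to one sector directly and to the other through its conjugate, we have $|C'_{jj}|\propto C_{jj}$. This is the ten-parameter model of Refs.~\cite{LK08,BCRS23}. By Sec.~\ref{sec:R}, it reproduces given data if and only if one basis balances all three functions in Eq.~(\ref{eq:fs}). We now show that this can fail. {\it For the observed masses, the ten-parameter model cannot give $0<|V_{us}|<1$ together with $V_{ub}=V_{cb}=0$.}

\bigskip\noindent
If $V_{ub}=V_{cb}=0$, then $h_u$ and $h_d$ share the eigenvector $\tau$ of their largest eigenvalues. In either sector, let the eigenvalues be $x_1<x_2<x_3$, and put $D=(x_3-x_1)(x_3-x_2)$. Then
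\begin{equation}
\tau\tau^\dagger=\frac{x_3}{D}\left[h-(x_1+x_2)+x_1x_2\,h^{-1}\right].
\end{equation}
If all three functions are balanced, both sectors have $h_{jj}=w_j$ and $(h^{-1})_{jj}=n_j\,\tr h^{-1}$, where $w_j=c_j^2$ and $n_j=w_j^{-1}/\sum_kw_k^{-1}$. Therefore
\begin{equation}
|\tau_j|^2-\tfrac13=A\left(w_j-\tfrac13\right)+B\left(n_j-\tfrac13\right),\qquad A=\frac{x_3}{D},\quad B=\frac{E_2(x)}{D}.
\end{equation}
From $x_1+x_2+x_3=1$ we also have
\begin{equation}
A-1=\frac{2x_3(x_1+x_2)-x_1x_2}{D}>\frac{2x_2x_3}{D},\qquad 2B-A=\frac{3x_1x_2}{D}-1. \label{eq:AB}
\end{equation}
Let $\Delta$ denote the down-type value minus the up-type value. Since $\tau$ is common,
\begin{equation}
\Delta A\left(w_j-\tfrac13\right)+\Delta B\left(n_j-\tfrac13\right)=0. \label{eq:Delta}
\end{equation}

\bigskip\noindent
The masses at $M_Z$ give $A_d-1\simeq7.1\times10^{-4}$ and $A_u-1\simeq2.7\times10^{-5}$, so $\Delta A>0.9(A_d-1)>0$. Multiplied by $w_j$, Eq.~(\ref{eq:Delta}) is one quadratic equation obeyed by all three $w_j$. So two of them coincide. Call the remaining one $w$. Its partner is $n=(1-w)/(1+3w)$, and Eq.~(\ref{eq:Delta}) becomes
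\begin{equation}
(3w-1)\left[(1+3w)\,\Delta A-2\,\Delta B\right]=0 .
\end{equation}
If the second factor vanishes, Eq.~(\ref{eq:AB}) gives
\begin{equation}
w=\frac{\Delta(x_1x_2/D)}{\Delta A}<\frac{x_d}{1.8\,x_b}<x_d .
\end{equation}
This is impossible, because a diagonal element of $h_d$ cannot be smaller than its lowest eigenvalue.

\bigskip\noindent
We are left with $w_j=n_j=1/3$. Every spectral projector of $h$ is a combination of $1$, $h$ and $h^{-1}$. So all eigenvectors in both sectors have components of modulus $1/\sqrt3$. Up to phases, only two such vectors are orthogonal to $\tau$, namely $\tau_j\omega^{\pm j}$. Hence $|V_{us}|$ is 0 or 1, which proves the statement.

\bigskip\noindent
Since U(3) is compact, the set of data for which all three functions can be balanced is closed. The excluded data therefore form an open set. At the observed masses and Cabibbo angle, it contains all sufficiently small $V_{ub}$ and $V_{cb}$, with any CKM phase. This proves the existence of the constraint seen numerically in Ref.~\cite{BCRS23}, although we have not determined the boundary of the allowed set.

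\section{Conclusion}\label{sec:Con}

\noindent
Any three-family quark data admit the exact FN form (\ref{eq:I}), where the up-type coefficients are fixed cube roots of unity and the down-type coefficients are pure phases. For the observed quarks the up-type factors can be chosen hierarchical, and they follow from one cubic equation at any scale up to $\Mg$. Because the form is universal, it implies no relation among observables by itself. It shows that adjustable moduli of the O(1) coefficients are never needed when the suppression factors are free. Of the three requirements, $F$ in the up sector, $F$ in the down sector and common doublet factors, any two can always be met, while all three together restrict the data.

\end{document}
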